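\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{The Isoperimetric Inequality for $k$-Dilation:\\ Every Codimension and the Exact Range of $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $(m-1)$-sphere of volume $R^{m-1}$ immersed in $\R^n$ is filled by a map of the round ball $B^m_R$ whose $(m-1)$-dilation is bounded in terms of $m$ alone. This gives a version of Portnoy's isoperimetric inequality in every codimension, and it includes the case $m=3$. For maps onto a domain in $\R^n$, we show that the exponent $n-1$ in Portnoy's inequality cannot be lowered, even when the boundary is a 1-Lipschitz image of the unit sphere. These results settle two questions of Portnoy.

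The fillings are built by splitting the sphere recursively and reconnecting the parts with the Kolmogorov--Barzdin theorem or, when $m=3$, with a Moser flow. The counterexamples combine the Nash--Kuiper theorem with a knot group in low dimensions and a majority argument in high dimensions.
\end{abstract}

\section{Introduction}

This paper is about isoperimetric inequalities that control a filling at every point. We start from the classical inequality in arbitrary codimension.

\begin{theorem}[\cite{FF,GF,A}]\label{classical}
Let $m\ge2$. Every integral Lipschitz $(m-1)$-cycle $z$ in $\R^n$ bounds a chain $y$ with
$$\vol(y)\lesssim_m \vol(z)^{m/(m-1)}.$$
\end{theorem}

The notation $\lesssim_m$ hides a constant that depends on $m$ only, so in particular not on $n$. Recent work treats CAT(0) spaces \cite{Ly} and fillings by Lipschitz balls in metric spaces \cite{VW}. Those inequalities also concern total volume. The following quantity gives finer control.

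\begin{definition}
The \textbf{$k$-dilation} $\Dil_k(F)$ of a Lipschitz map is the essential supremum of $|\Lambda^kDF|$, the product of the $k$ largest singular values of $DF$.
\end{definition}

The number $\Dil_k(F)^{1/k}$ is non-increasing in $k$. Also, $F$ increases the volume of each $k$-dimensional submanifold by a factor of at most $\Dil_k(F)$. (For a Lipschitz map, perturb the submanifold and use lower semicontinuity of area.) The closest earlier result is the following.

\begin{theorem}[Portnoy \cite{P}]\label{portnoy}
Suppose that $n\ge4$ and that $\overline U\subset\R^n$ is a smoothly embedded $n$-ball with $\vol(\partial U)=R^{n-1}$. Then some Lipschitz map $F:(B^n_R,\partial B^n_R)\to(\overline U,\partial U)$ of degree 1 satisfies $\Dil_{n-1}(F)\lesssim_n1$.
\end{theorem}

Portnoy gave a counterexample for $n=3$, and asked whether there is an analogue for spheres immersed in higher codimension \cite[Question 1]{P}. Our main theorem says that there is one in all dimensions. As in \cref{classical}, the constant does not depend on the ambient dimension, which is more than the question asks.

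\begin{theorem}\label{main}
Let $m\ge2$, let $W$ be a Riemannian $(m-1)$-sphere of volume $R^{m-1}$, and let $u:W\to\R^n$ be 1-Lipschitz. There are Lipschitz maps $f:\partial B^m_R\to W$ of degree 1 and $F:B^m_R\to\R^n$ such that $F=u\circ f$ on $\partial B^m_R$ and
$$\Dil_{m-1}(F)\lesssim_m1.$$
\end{theorem}

For example, $u$ can be any immersion, with the induced metric on $W$. When $m=2$, it suffices to parametrize $W$ at constant speed and take a Lipschitz extension. When $m\ge3$, the diameter of $u(W)$ can be far larger than $R$, so the Lipschitz constant of $F$ cannot be bounded. If $u(W)$ bounds a domain $U\subset\R^m$, we allow $F$ to leave $\overline U$. With this freedom the exception in dimension 3 disappears.

Portnoy also asked whether a better boundary improves the exponent in \cref{portnoy} \cite[Question 2]{P}. Given a degree 1 map $\partial B^n_R\to\partial U$ with $k$-dilation at most 1, for which $k'$ is there a degree 1 map $(B_R^n,\partial B^n_R)\to(\overline U,\partial U)$ with $k'$-dilation $\lesssim_n1$? We show that even $k=1$ gives no improvement.

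\begin{theorem}\label{counter}
For every $n\ge3$ and $N>0$ there is a smoothly embedded ball $\overline U\subset\R^n$, with a 1-Lipschitz homeomorphism $\partial B^n_1\to\partial U$, such that every Lipschitz map $F:(B^n_1,\partial B^n_1)\to(\overline U,\partial U)$ of degree 1 has
$$\Dil_{k'}(F)\ge N\qquad\text{for all }1\le k'\le\max(2,n-2).$$
\end{theorem}

\begin{corollary}
Fix $1\le k\le n-1$. The values $k'\le n$ that work in Portnoy's second question are exactly $n-1$ and $n$ if $n\ge4$, and exactly $3$ if $n=3$.
\end{corollary}

Indeed, the hypothesis of the question gives $\vol(\partial U)\lesssim_nR^{n-1}$. So the listed values work by \cref{portnoy}, or, for $n=3$, by \cref{classical} and Moser's theorem for manifolds with boundary \cite{Ba}. \cref{counter} excludes the others.

We now outline the proof of \cref{main} for $m\ge4$. Following Guth \cite{GC} and Portnoy, we first place the dual graph of a filling inside the domain, and then send the rest of the domain to a set of smaller dimension. Here the filling has to be found along with the placement, so we work with chains.

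Our chains are integer combinations of Lipschitz singular simplices in $\R^n$, defined on regular simplices of side 1. A \textbf{unit} simplex is a 1-Lipschitz one. We write $|c|$ for the number of simplices in $c$, counted with multiplicity. A chain has \textbf{load} at most $K$ if $|c|\le K$ and its simplices are $K$-Lipschitz.

\begin{definition}
For a positive integer $R$, let $G_R$ be the grid graph on $\{0,\dots,R\}^m$. A \textbf{layout} assigns an $m$-chain $a(v)$ and an $(m-1)$-chain $s(v)$ to each vertex, and an $(m-1)$-chain $b(v,w)=-b(w,v)$ to each edge, so that
\begin{equation}\label{balance}
\partial a(v)=s(v)+\sum_w b(v,w).
\end{equation}
The \textbf{outputs} $s(v)$ must vanish at interior vertices. A cycle $z$ is \textbf{$(R,K)$-fillable} if $z=\sum_v s(v)$ for a layout all of whose chains have load at most $K$.
\end{definition}

\begin{lemma}\label{key}
For $m\ge3$ there is $K=K(m)$ such that every $(m-1)$-cycle of at most $R^{m-1}$ unit simplices in $\R^n$ is $(R,K)$-fillable.
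\end{lemma}

The wiring in \cref{key} comes from the Kolmogorov--Barzdin theorem, in the following form.

\begin{lemma}[\cite{KB}; see also {\cite[Lemma 2]{P}} and \cite{PS}]\label{kb}
Let $m\ge3$. Suppose each boundary vertex of $G_R$ occurs at most $D$ times in a list of pairs of boundary vertices. Then the pairs can be joined by paths that use each edge $\lesssim_mD$ times.
\end{lemma}

One way to see this is to move the endpoints to the bottom face and split the list into matchings. By K\"onig's edge-coloring theorem, a permutation of that face is a product of $2m-3$ permutations, each acting along lines in one coordinate direction. A permutation of a line is routed in the vertical plane above it, with one height for each point.

\cref{kb} lets us \textbf{redistribute} outputs. If $s$ and $s'$ are assignments to the boundary vertices with load at most $K$ and equal sums, then the terms of $s'-s$ cancel in pairs. Sending each pair along a path gives a layout with $a=0$, outputs $s'-s$, and load $\lesssim_mK$.

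To prove \cref{key}, we split a cycle into a simple part and about $\lambda^{m-1}\log\lambda$ cycles, each smaller by a factor $\lambda^{m-1}$. A cube contains about $\lambda^m$ subcubes of the right size for these cycles. The spare room absorbs all constants, which lets us recurse without loss. Recursions of this type come from circuit layout \cite{BL,LR}.

When $m=3$ the wires can link, and we argue differently. We cut the surface along short curves, in the spirit of \cite{LNR} and of planar divisions with few holes \cite{KMS}. After each gluing, a Moser flow \cite{M} restores the bound on the boundary Jacobian.

Each domain in \cref{counter} is a ball with crumpled cavities, joined to the outside by thin tubes. The example for $n=3,4$ starts from the cavity and winding tube in \cite[Theorem 4]{P}. We replace the winding number there by a count of meridians of a knot, as in the work of Freedman and He \cite{FH}. For $n\ge5$, the cavities overlap like roof tiles along a highly connected hypersurface. The final counting argument is related to Gromov's proof of the topological overlap theorem \cite{GS}.

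Two natural questions remain open.

\begin{question}
The parametrization $f$ in \cref{main} is produced by the proof. For which $k$ and $m$ does every Lipschitz map $\partial B^m\to\R^n$ of $k$-dilation at most 1 extend over $B^m$ with bounded $k$-dilation? The h-principle in \cite{GC} suggests the range $k>(m+1)/2$.
\end{question}

\begin{question}
For which Banach spaces does \cref{main} hold when $m\ge4$?
\end{question}

\cref{s:real} deduces \cref{main} for $m\ge4$ from \cref{key}, which is proved in \cref{s:split}. \cref{s:three} treats $m=3$, and \cref{s:counter} contains the counterexamples.

\section{Proof of \cref{main} for $m\ge4$}\label{s:real}

The last obstruction in our construction will be removed by a long thin tube. The device is adapted from Guth's maps of small dilation in suspended homotopy classes \cite{GH}.

\begin{lemma}\label{tube}
Let $g:\partial B^m\to\R^n$ be Lipschitz, with image of zero $(m-1)$-dimensional measure. Then $g$ has Lipschitz extensions to $B^m$ with arbitrarily small $(m-1)$-dilation.
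\end{lemma}

\begin{proof}
Translate so that $g(*)=0$ for some point $*$. Let $g_0$ be the composition of $g$ with a Lipschitz degree 1 map $(B^{m-1},\partial B^{m-1})\to(\partial B^m,*)$. It has some Lipschitz constant $\Lambda$ and rank at most $m-2$ almost everywhere.

For small $\delta$, the tube $B^{m-1}_\delta\times[0,\ell]$ with $\ell\sim_m\delta^{1-m}$ can be folded into $B^m$, with local bilipschitz constant $\lesssim_m1$, so that it meets $\partial B^m$ only in the end $t=0$. Set $G(x,t)=(1-t/\ell)g_0(x/\delta)$ on the tube and $G=0$ elsewhere. Because of the rank condition,
$$\Dil_{m-1}(G)\lesssim_m(\Lambda/\delta)^{m-2}\,\Lambda/\ell\lesssim_m\Lambda^{m-1}\delta.$$
With the right orientation of the tube, $G|_{\partial B^m}=g\circ\psi$ for a degree 1 self-map $\psi$ of the sphere. Attach a collar carrying $g\circ\psi_t$, where $\psi_t$ is a Lipschitz homotopy from $\psi$ to the identity. The $(m-1)$-dilation on this collar is zero.
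\end{proof}

\begin{proof}[Proof of \cref{main} for $m\ge4$]
A manifold with curvature at most 1 in absolute value and injectivity radius at least 1 has a triangulation whose simplices are bilipschitz to the regular one, with a constant depending only on the dimension \cite{Bo}. So after rescaling $W$ and $u$, we can triangulate $W$ by $V\lesssim_m\vol(W)$ top simplices with 1-Lipschitz characteristic maps. Ordering the vertices and composing with $u$ gives a cycle $z$ with $V$ unit terms.

Put $R'=\lceil V^{1/(m-1)}\rceil$. By \cref{key} and redistribution, $z$ has a layout in $G_{R'}$, of load $\lesssim_m1$, whose outputs are these $V$ terms at distinct vertices. It suffices to construct $f$ and $F$ on the cube $Q=[-\frac12,R'+\frac12]^m$. Divide $Q$ into unit cells centered at the vertices of $G_{R'}$.

\step{Step 1: Blocks and tubes.}
For each term $\pm\tau$ of $b(v,w)$, place a small copy of $\Delta^{m-1}$, called a port, in the wall between the cells of $v$ and $w$. Orient it by the sign of the term, relative to the boundary of the cell of $v$. In the same way, put a port on $\partial Q$ for each output. For each term $\pm\sigma$ of $a(v)$, place a block with orientation $\pm$ in the cell of $v$. A block is a copy of $\Delta^m$ with a prism attached to each facet, and the free ends of the prisms are also ports.

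By \eqref{balance}, the ports of a cell can be paired so that partners carry the same singular simplex and have opposite signs in the boundary of the cell minus its blocks. We can therefore join partners by disjoint tubes $\Delta^{m-1}\times[0,1]$ that respect the identifications of the ports with $\Delta^{m-1}$. The number of possible patterns in a cell is $\lesssim_m1$, and we fix PL embeddings once for each pattern.

Let $A$ be the union of the blocks and tubes. Define $F$ on $A$ by collapsing the prisms and tubes and applying the singular simplices. Its local Lipschitz constant is $\lesssim_m1$.

\step{Step 2: The boundary.}
Define $f$ on each port in $\partial Q$ to be the characteristic map of the corresponding simplex of $W$. The skeleton $W^{(m-2)}$ is $(m-3)$-connected, so $\pi_{m-2}(W^{(m-2)})=H_{m-2}(W^{(m-2)})$. The classes of the boundaries of the ports add up to $\partial[W]=0$. Hence $f$ extends over the rest of $\partial Q$ as a PL map into $W^{(m-2)}$. It has degree 1. Set $F=u\circ f$ on $\partial Q$.

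\step{Step 3: The interior.}
Form the $\Delta$-complex whose cells are the singular simplices of dimension at most $m-2$ that occur as faces above. Attach a cone over its $(m-3)$-skeleton, and call the result $Y$. Then $Y$ is $(m-2)$-dimensional and $(m-3)$-connected, and the tautological map to $\R^n$ extends to a Lipschitz map on $Y$.

Let $A'=A\cup\partial Q$ and $Z=\overline{Q\setminus A}$. On $Z\cap A'$, the map $F$ factors through a PL map to $Y$. Triangulate the pair $(Z,Z\cap A')$. The only obstruction to extending the map to $Y$ over the $(m-1)$-skeleton lies in
$$H^{m-1}(Z,Z\cap A';\pi_{m-2}Y)=H^{m-1}(Q,A';\pi_{m-2}Y)=H^{m-2}(A';\pi_{m-2}Y).$$
Up to homotopy, $A'$ is an $(m-1)$-sphere with 0-cells and 1-cells attached. Since $m\ge4$, the group vanishes. Take a PL extension, and then fill each $m$-simplex of $Z$ by \cref{tube}, with $(m-1)$-dilation at most 1.
\end{proof}

\section{Splitting Cycles. Proof of \cref{key}}\label{s:split}

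Constants in this section may depend on $m$. We begin with two ways of combining layouts.

\begin{lemma}\label{add}
If $z_j$ is $(R_j,K)$-fillable and $\sum R_j^{m-1}\le AR^{m-1}$, then $\sum z_j$ is $(R,K')$-fillable with $K'=K'(m,A,K)$.
\end{lemma}

\begin{proof}
Redistribute the outputs of each layout to its bottom face. Round the sides up to powers of two and pack the cubes in decreasing order. They then stand disjointly on the bottom face of a cube of side $R''$, where $R\le R''\lesssim_AR$. Push the resulting layout forward by $v\mapsto\lfloor vR/R''\rfloor$.
\end{proof}

The boundary of one simplex has an obvious layout in $G_1$. So \cref{add} shows that
\begin{equation}\label{small}
\text{$\partial y$ is $(R,K(m,A))$-fillable if $y$ has at most $AR^{m-1}$ simplices, all $A$-Lipschitz.}
\end{equation}

\begin{lemma}\label{rec}
Let $\lambda\ge6$ be an integer and $\mathcal Z$ a class of cycles of unit simplices. Suppose that whenever $R$ is a power of $\lambda$ and $z\in\mathcal Z$ has $|z|\le R^{m-1}$, we can write
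$$z=z_0+z_1+\dots+z_Q,\qquad Q<(\lambda/3)^m,$$
where $z_0$ is $(R,K_0)$-fillable, and $z_q\in\mathcal Z$ and $|z_q|\le(R/\lambda)^{m-1}$ for $q\ge1$. Then for every integer $R\geq1$, each $z\in\mathcal Z$ with $|z|\le R^{m-1}$ is $(R,K(m,\lambda,K_0))$-fillable.
\end{lemma}

\begin{proof}
By \cref{add} we may take $R=\lambda^j$. We prove by induction on $j$ that there is a layout with the following properties, for a large $K_1=K_1(m,\lambda,K_0)$. Its load is at most $2K_1$ everywhere and at most $K_1$ on the edges in the boundary of the cube. Its outputs are single unit simplices on the bottom face. If $R=1$, then $z=z_0$ and we redistribute.

Otherwise divide the cube into $\lambda^m$ subcubes, indexed by $\{1,\dots,\lambda\}^m$. Reserve those whose indices are all even and less than $\lambda$, and call the others free. There are at least $Q+1$ reserved cubes, and they are disjoint and interior. The free cubes are connected through facets. Put the inductive layouts of $z_1,\dots,z_Q$ in reserved cubes. Put a layout of $z_0$, shrunk by \cref{add}, in one more.

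The load of every output is bounded in terms of $m,\lambda,K_0$ alone. By redistributing in successive free cubes, carry all outputs to one free cube, where their sum is $z$. In the same way, carry the terms of $z$ to distinct vertices of the bottom face. For large $K_1$ this adds load at most $K_1$. It touches the reserved cubes only on their boundaries, so the induction closes.
\end{proof}

Next we prove \cref{key} with a constant depending on the ambient dimension. We use the Federer--Fleming deformation one direction at a time, much as in \cite{GD}, with unequal spacings.

\begin{lemma}\label{finite}
Every cycle of at most $AR^{m-1}$ unit simplices in $\R^d$ is $(R,K(m,d,A))$-fillable.
\end{lemma}

\begin{proof}
Fix a cubical lattice so fine that the standard triangulation of each cell of dimension at most $m$ consists of unit simplices. This triangulation is a chain map, so we regard cubical chains as singular chains. We measure lengths in lattice steps. In Steps 1 and 2, $|z|$ counts lattice cells, which changes it by a fixed factor. We first check the hypothesis of \cref{rec} for a nonzero cubical cycle $z$ with $|z|=V$.

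\step{Step 1: Slabs.}
Let $L=2\lambda^{m-1}$ and fix a coordinate direction. Cut the range of $z$ in this direction by lattice hyperplanes, so that each open slab either has thickness 1 or contains at most $V/L$ cells of $z$. If each slab in turn is made as thick as possible, then the interior of the union of two consecutive slabs contains more than $V/L$ cells. So there are fewer than $2L$ slabs.

In a slab $[a,b]$, choose a half-integer level $\theta$ crossed by the fewest cells of $z$. In the chosen coordinate, send the vertices of $[a,b]$ below $\theta$ to $a$ and those above $\theta$ to $b$. Send the edge containing $\theta$ to the whole interval, and the other edges to zero. Tensoring with the identity gives a chain map $P_S$ that changes only the open slab $S$. By the choice of $\theta$, it does not increase the number of cells of $z$ there. Thus $z_S=z-P_Sz$ is a cycle with $|z_S|\le2V/L$; it is zero if the thickness is 1. The cycle $z-\sum z_S$ has at most $V$ cells.

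Repeat this with the remainder in each other direction. We obtain at most $2dL$ cycles with at most $V/\lambda^{m-1}$ cells each, and a remainder $z_0$ with $|z_0|\le V$. The remainder is cellular for a product grid with at most $2dL$ hyperplanes. Fix $\lambda$ so large that $2dL<(\lambda/3)^m$.

\step{Step 2: The remainder.}
Among all slabs of this grid, in all directions, let $[a,b]$ be a thinnest one and put $t=b-a$. Let $w$ be the part of $z_0$ in the hyperplane at $a$. The chain $y=[a,b]\times w$ is a sum of boxes whose shortest side is $t$. Hence $|\partial y|\le2m|w|$, and $y$ can be cut into at most $|w|/t^{m-1}$ boxes, counted with multiplicity, with all sides in $[t,2t)$.

With the right sign, $z_0\pm\partial y$ has no cell in the hyperplane at $a$. Being a cycle, it is cellular for the grid with that hyperplane removed. After at most $2dL$ such steps nothing is left. Therefore $z_0=\sum\pm\partial B_j$, where $B_j$ is a box with sides in $[t_j,2t_j)$ and $\sum t_j^{m-1}\lesssim_dV$.

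The cycle $\partial B_j$ is $(2t_j,K(m))$-fillable. Indeed, put the cells of $B_j$ at the corresponding vertices of $G_{2t_j}$ and send their faces along the corresponding edges, continuing straight to the boundary for faces in $\partial B_j$. Now \cref{add} handles $z_0$, and \cref{rec} applies to cubical cycles.

\step{Step 3: General cycles.}
For a unit simplex $\sigma$, let $B(\sigma)$ be the smallest lattice box containing its image. It has $\lesssim_d1$ cells. By induction on dimension, choose a cubical chain $\phi\sigma$ in $B(\sigma)$ with $\partial\phi\sigma=\phi\partial\sigma$ and $|\phi\sigma|\lesssim_d1$, taking vertices to vertices. Let $H\sigma$ be the cone over $\sigma-\phi\sigma-H\partial\sigma$ from a point of $B(\sigma)$. It has load $\lesssim_d1$. For a cycle $z$ we get $z=\phi z+\partial Hz$. The lemma follows from the cubical case, \eqref{small} and \cref{add}.
\end{proof}

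To remove the dependence on $d$, we cut a cycle into parts whose boundaries are, on average, close to a subspace of bounded dimension. The cuts use the familiar method of random hyperplanes.

\begin{lemma}\label{bisect}
Let $S$ be the vertex set of a finite graph of degree at most $m$, mapped to $\R^n$ so that adjacent vertices are within distance 2. Let $\nu$ be a probability measure on $S$ with atoms at most $1/10$. There are a point $p$ and a partition $S=S_1\sqcup S_2$ such that $\nu(S_1),\nu(S_2)\gtrsim1$ and
$$\sum_{e\text{ joining }S_1\text{ to }S_2}(1+|x_e-p|)\lesssim|S|,$$
where $x_e$ is the image of either endpoint of $e$.
\end{lemma}

\begin{proof}
Among closed balls centered at vertices and having measure at least $1/2$, let $B(p,r)$ be a smallest one. If $r\le1$, take for $S_1$ a subset of this ball with measure between $1/4$ and $1/2$.

Otherwise choose independently $t$ uniform in $[r,2r]$, $s$ uniform in $[-r,r]$, and a standard Gaussian vector $g$. Put
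$$S_1=\{x:\ |x-p|\le t,\ \langle x-p,g\rangle\le s\}.$$
Each edge is cut with probability at most $3/r$, and a cut edge has $|x_e-p|\le4r$. So the sum in the lemma has expectation $\lesssim|S|$.

By minimality of $r$, the pairs $(x,y)$ with $|x-p|\le r$ and $|x-y|\ge r$ have $\nu\times\nu$-measure at least $1/4$. For such a pair, we claim that $x\in S_1$ and $y\notin S_1$ with probability $\gtrsim1$. If $|y-p|>2r$, the probability is $1/2$. Otherwise, with probability $\gtrsim1$ the projection of $g$ to the span of $x-p$ and $y-p$ has norm at most $1/2$ and $\langle y-x,g\rangle\ge r/4$. Given this, $s$ separates $x$ from $y$ with probability at least $1/8$. This proves the claim. Thus $\nu(S_1)\nu(S_2)$ has expectation $\gtrsim1$, and Markov's inequality gives an outcome with both properties.
\end{proof}

We will use the next observation here and in \cref{s:three}.

\begin{lemma}\label{count}
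Let $C\ge1$ and $c\Lambda\ge4C$. Suppose that any object of value $\nu>\Lambda$ can be cut into two objects of values at most $\nu_1+C$ and $\nu_2+C$, where $\nu_1+\nu_2=\nu$ and $\nu_i\ge c\nu$. Then an object of value $\nu$ can be cut into at most $\max(1,\nu)$ objects of value at most $\Lambda$.
\end{lemma}

\begin{proof}
Each new value is at most $\nu-3C$, so the process ends. Induction gives the stronger bound $\max(1,\nu-2C)$, since $(\nu_1-C)+(\nu_2-C)=\nu-2C$.
\end{proof}

\begin{proof}[Proof of \cref{key}]
We check the hypothesis of \cref{rec} for all cycles of unit simplices. Let $|z|\le V=R^{m-1}$, and let $\eta>0$ be a small number to be fixed at the end. Pair off the cancelling facets of the terms of $z$. This makes the terms into the vertices of a graph of degree $m$. Map each vertex to a point of its simplex. For a set $S$ of vertices, let $z_S$ be the sum of its terms. Then $\partial z_S$ consists of the facets corresponding to the edges leaving $S$.

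If $\eta V<10$, each component of the graph gives a cycle of bounded diameter. Coning these off and using \eqref{small}, we can take $z_0=z$. So assume that $\eta V\ge10$.

\step{Step 1: Partitioning.}
We apply \cref{bisect} repeatedly. When an edge $e$ is cut using the center $p$, give it the weight
$$w(e)=1+\min(|x_e-p|,\eta V).$$
First bisect with respect to counting measure until every set has at most $\eta V$ vertices. This takes $\lesssim\log(1/\eta)$ rounds. It produces $\lesssim1/\eta$ sets and total weight $\lesssim V\log(1/\eta)$.

Next give each vertex a mass equal to $(\eta V)^{-1}$ times the weight of the cut edges at it. The atoms are at most $2m$. Bisecting a set of large mass with respect to this measure adds $\lesssim1$ to the mass of each part. By \cref{count}, we reach a partition into $Q\lesssim\eta^{-1}\log(1/\eta)$ sets $S$, each satisfying
\begin{equation}\label{parts}
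|S|+\sum_{e\text{ leaving }S}w(e)\lesssim\eta V.
\end{equation}

Let $E$ be the affine span of all the centers used and of the points $x_e$ with $w(e)=1+\eta V$. By \eqref{parts}, $\dim E\lesssim Q$. The facet corresponding to any cut edge $e$ lies within distance $\lesssim w(e)$ of $E$.

\step{Step 2: Closing up the parts.}
Let $P$ be the orthogonal projection to $E$. Let $\pi_t$ move each point toward its projection at unit speed, stopping on arrival. This homotopy is 1-Lipschitz in each variable. Let $h_j$ be the prism operator of $\pi_t$ for $j\le t\le j+1$, minus the prism operator of the constant homotopy $\pi_{j+1}$. Then $h_j\tau=0$ once $j$ exceeds the largest distance from a point of $\tau$ to $E$. So $h=\sum_jh_j$ is defined, and $\partial h+h\partial=P-\mathrm{id}$.

The chains
$$c_S=z_S-Pz_S+h\partial z_S=-\partial hz_S$$
are cycles with sum $z-Pz$. Their simplices have Lipschitz constant $\lesssim1$, and $|c_S|\lesssim\eta V$ by \eqref{parts}.

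Let $\mathrm{sd}$ be an iterate of barycentric subdivision, depending only on $m$, that turns these simplices into unit simplices. Let $T$ be the standard chain homotopy with $\partial T+T\partial=\mathrm{id}-\mathrm{sd}$. Take the cycles $\mathrm{sd}\,c_S$ as $z_1,\dots,z_Q$. What remains is
$$z_0=\partial Tz+\mathrm{sd}\,Pz.$$
By \eqref{small}, \cref{finite} in $E$, and \cref{add}, this cycle is $(R,K_0(m,\eta))$-fillable.

Finally, take $\eta=c\lambda^{1-m}$, with $c=c(m)$ so small that $|z_q|\le(R/\lambda)^{m-1}$. Then $Q\lesssim\lambda^{m-1}\log\lambda$, which is less than $(\lambda/3)^m$ for a large $\lambda=\lambda(m)$.
\end{proof}

\section{Proof of \cref{main} for $m=3$}\label{s:three}

Now $W$ is a 2-sphere. A \textbf{piece} is a compact connected subsurface with piecewise smooth, possibly empty, boundary. It has \textbf{size} $r$ if its area is at most $r^2$, its boundary has length at most $r$, and it has at most 400 boundary curves.

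\begin{lemma}\label{cut}
Let $\Omega$ be a piece with area $A$ and $h$ boundary curves, and let $\nu$ be a probability measure on $\Omega$ without atoms. Then $\Omega$ can be cut into two pieces of measure at least $1/20$, along one closed curve or at most $h$ arcs, of total length at most $4\sqrt A$. Each new piece has at most one boundary curve that is not a boundary curve of $\Omega$.
\end{lemma}

\begin{proof}
By Koebe's theorem, $\Omega$ is conformally the Riemann sphere minus $h$ round discs. The identification extends continuously to the boundary, and smoothly away from corners. Let $r_0>0$ be the infimum of the radii of Euclidean discs of measure at least $1/20$, and choose such a disc of radius $r<1.1r_0$. The concentric disc of radius $2r$ is covered by 16 discs of radius less than $r_0$, so it has measure at most $4/5$.

By Cauchy--Schwarz, the concentric circles with radii in $(r,2r)$ have average length at most $\sqrt{3\pi A}$ in the metric of $\Omega$. Cut along a generic one of length at most $4\sqrt A$. It meets each boundary circle in at most two points, which gives the remaining assertions.
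\end{proof}

\begin{lemma}\label{divide}
There is an absolute constant $C_1$ with the following property. For $0<\epsilon<1$, a piece of size $r$ and area $A$ can be cut into at most
$$C_1\Big(\frac{A}{\epsilon^2r^2}+\frac1\epsilon\Big)$$
pieces of size $\epsilon r$, by a graph whose number of edges is bounded in terms of $\epsilon$.
\end{lemma}

\begin{proof}
Take $r=1$ and $\delta=\epsilon/400$. Apply \cref{cut} to area measure until all areas are at most $\delta^2$. This takes $\lesssim A/\delta^2$ cuts. The intermediate pieces with area in $(t,\frac{20}{19}t]$ do not overlap, so cutting them adds length $\lesssim A/\sqrt t$. Summing over these ranges, the total length added is $\lesssim A/\delta$.

On the boundary of each piece, now take $\delta^{-1}$ times length measure, plus a uniform probability measure on each curve. The total mass over all pieces is $\lesssim A/\delta^2+1/\delta$. A cut with respect to this measure adds at most 5 to each part. Apply \cref{count} with $c=1/20$, $C=5$ and $\Lambda=400$. The number of cuts, and hence the number of edges, is bounded in terms of $\epsilon$.
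\end{proof}

\begin{proof}[Proof of \cref{main} for $m=3$]
Fix $\epsilon$ so small that $C_1\epsilon\le1/2$ and that $2C_1\epsilon^{-2}$ disjoint balls of radius $\epsilon$ fit inside $B^3_{1/2}$. Starting from $W$, apply \cref{divide} repeatedly. Pieces of generation $j$ have size $r_j=\epsilon^j\vol(W)^{1/2}$. Stop at a generation $J$ for which $r_J$ is far below the scale at which $W$ is nearly Euclidean.

Suppose a piece of generation $j$ has $N_i$ descendants in generation $j+i$. The numbers $x_i=N_ir_{j+i}^2$ satisfy $x_{i+1}\le C_1(r_j^2+\epsilon x_i)$, so $x_i\le(2C_1+1)r_j^2$. Let $w(\Omega)$ be $C_2r_J^2$ times the number of last-generation pieces in $\Omega$, where $C_2$ is chosen below. Then $w$ is additive, and $w(\Omega)\le C_2(2C_1+1)r_j^2$.

For each $h\le400$, fix $h$ disjoint round caps in $S^2$, and let $M_h$ be the closure of their complement. We claim that for each piece $\Omega$ in this hierarchy, with $h$ boundary curves and size $r=r_j$, there are Lipschitz maps $f:M_h\to W$ and $F:B^3_1\to\R^n$ with the following properties.
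\begin{enumerate}
\item The map $f$ parametrizes the oriented boundary curves of $\Omega$ at constant speed, and $f_\#[M_h]=[\Omega]$ as currents. The map $F$ equals $u\circ f$ on $M_h$ and is $C_3r$-Lipschitz on each cap.
\item We have $|\det Df|\le\rho$ for a smooth function $\rho$, compactly supported in the interior of $M_h$, with $\sup\rho\le C_4r^2$ and $\int\rho<w(\Omega)$.
\item $\Dil_2(F)\le Kr^2$.
\end{enumerate}
All constants are absolute, and $K$ is chosen last. For $\Omega=W$ the claim is the theorem, after rescaling. On the caps we always take $F$ to be a cone over its boundary values, from a point of the curve. This fixes $C_3$. We use downward induction on $j$.

\step{Step 1: The last generation.}
Each boundary curve of $\Omega$ bounds a small disc. Since $\Omega$ has small area, it lies in one of these discs and has diameter $\lesssim r$. Extend the boundary parametrization constantly across a fixed collar of $\partial M_h$. Then extend it over $M_h$ inside a small coordinate ball, with Lipschitz constant $\lesssim r$. Extend $F$ over $B^3_1$ with Lipschitz constant $\lesssim r$ as well. The claim holds for large $C_2$, $C_4$ and $K$.

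\step{Step 2: Gluing.}
Normalize $r=1$, and let $(f_q,F_q)$ be the maps for the children $\Omega_q$. The letter $C$ will denote constants independent of $K$. The union of the curves $\partial\Omega_q$ is a graph. Up to homeomorphism there are finitely many possibilities for this graph and its labelled faces, so the following geometric choices can be made once for each possibility.

Draw a copy of the graph in $S^2$, with a regular neighborhood $N$. Arrange that the complementary regions are the caps of $M_h$, one for each hole of $\Omega$, and domains $M^q$ identified diffeomorphically with the domains of the $f_q$. Set $f_0=f_q$ on $M^q$. Map each edge of the model graph, and each circle of $\partial M_h$, to the corresponding curve at constant speed. The rest of $N$ consists of annuli. Each is bounded by two monotone $C$-Lipschitz parametrizations of the same Jordan curve, and we interpolate between them in arclength. Thus $f_0$ is $C$-Lipschitz with rank at most 1 on $N$, and $f_{0\#}[M_h]=[\Omega]$.

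Regard $S^2$ as the boundary of $B^3_{1/2}$, and span the circles of all the $\partial M^q$ by disjoint embedded discs. These cut $B^3_{1/2}$ into balls. The ball $B_q$ adjacent to $M^q$ has a bilipschitz identification with $B^3_2$ that extends the identification of $M^q$ and sends the spanning discs to caps. Move the picture by a diffeomorphism fixed near the boundary. By the choice of $\epsilon$, we can arrange that the part of $B_q$ corresponding to $B^3_1$ is a round ball of radius $\epsilon$, on which the identification is a similarity.

Use $F_q$ on this round ball. Its 2-dilation there is at most $K\epsilon^2/\epsilon^2=K$. On the rest of $B_q$, extend $F_q$ constantly along radii of $B^3_2$. By properties 1 and 2, the 2-dilation there is at most $C$. The boundary of each remaining ball consists of caps, spanning discs and parts of $N$, where the map is $C$-Lipschitz. Fill these balls by Lipschitz extension.

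\step{Step 3: Restoring the Jacobian bound.}
The functions $\rho$ of the children combine to a smooth compactly supported $\rho_0\le C$ on $M_h$, with $|\det Df_0|\le\rho_0$ and $\int\rho_0<w(\Omega)$. Fix a smooth probability density $\chi_h$ compactly supported in the interior of $M_h$. Put
$$\rho_1=\Big(\int\rho_0\Big)\chi_h,\qquad\rho_t=(1-t)\rho_0+t\rho_1.$$
We need a smooth compactly supported field $\xi$ with $\operatorname{div}\xi=\rho_0-\rho_1$ and $|\xi|\le C$. It is provided by Bogovskii's operator \cite{Bg} and the Sobolev inequality, or by the Green operator if $h=0$.

For small $\eta>0$, let $\psi_t$ be the flow of $v_t=\xi/(\eta+\rho_t)$. It transports the density $\eta+\rho_0$ to $\eta+\rho_t$. So $f_t=f_0\circ\psi_t^{-1}$ has $|\det Df_t|\le\eta+\rho_t$. The derivative of $(x,t)\mapsto f_t(x)$ annihilates $(v_t,1)$, so its 2-dilation is at most
$$\sup\,(\eta+\rho_t)\sqrt{1+|v_t|^2}\le\sup\,(\eta+\rho_t+|\xi|)\le C.$$
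Put the homotopy $u\circ f_t$, constant on the caps, in the shell $B^3_1\setminus B^3_{1/2}$.

The final map $f=f_1$ has zero Jacobian near $\partial M_h$. So we can take $\rho$ to be $\eta+\rho_1$ times a cutoff. For small $\eta$ we have $\int\rho<w(\Omega)$. Also $\sup\rho\le C_4$, provided that $C_4\ge1+C_2(2C_1+1)\max_h\sup\chi_h$. Finally $\Dil_2(F)\le\max(K,C)$, and choosing $K\ge C$ completes the induction.
\end{proof}

\section{Proof of \cref{counter}}\label{s:counter}

By monotonicity of $\Dil_k^{1/k}$, it suffices to force $\Dil_2$ to be large for $n\ge3$, and $\Dil_{n-2}$ to be large for $n\ge5$. We may use any radius $R$ in place of 1, since the statement is invariant under simultaneous rescaling. Both examples rely on the next two lemmas.

\begin{lemma}\label{nk}
Let $\Sigma$ be an $(n-1)$-disc or a closed connected hypersurface in $\R^n$, and let $h$ be any Riemannian metric on $\Sigma$. For every $\epsilon>0$ there is a smooth embedding $\Sigma\times[0,1]\to B^n_1$ whose induced metric lies between $\frac12h$ and $2h+\epsilon\,dt^2$.
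\end{lemma}

\begin{proof}
The Nash--Kuiper theorem \cite{N,K} says that a strictly short embedding of a compact hypersurface is a uniform limit of $C^1$ isometric embeddings. Apply it to a tiny copy of $\Sigma$, smooth the result, and take a thin normal collar.
\end{proof}

We write $\pi$ for the projection of this collar to $\Sigma$, and call its fibers vertical.

\begin{lemma}\label{cavity}
Let $\Omega_1,\dots,\Omega_p$ be disjoint smooth balls inside a smooth ball $U_0\subset\R^n$. Suppose all their boundaries, including $\partial U_0$, are parametrized by $A$-Lipschitz diffeomorphisms from the unit sphere. Join the $\partial\Omega_i$ to $\partial U_0$, through the complement of the $\Omega_j$, by disjoint arcs of length at most $\ell$, where $\ell\ge1$. Suppose the outer ends come from points of the unit sphere at mutual distances $\gtrsim_np^{-1/(n-1)}$.

Remove the $\Omega_i$ and sufficiently thin tubes around the arcs, and round the corners. The result is a smooth ball $\overline U$, and there is a 1-Lipschitz homeomorphism $\partial B^n_R\to\partial U$ with $R\lesssim_{n,A}\ell p^{1/(n-1)}$.
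\end{lemma}

\begin{proof}
A cavity together with its tube is a ball attached to the boundary along a disc, so removing it does not change the diffeomorphism type. Enlarge the sphere parametrizing $\partial U_0$ until the outer ends are centers of disjoint discs of radius $3\ell$. Keep the parametrization outside these discs. In each disc, stretch the outer annulus of width $\ell$ over the whole disc minus the mouth of the tube. Send the next annulus along the tube. Wrap the central disc over $\partial\Omega_i$ minus the other mouth. The Lipschitz constant is $\lesssim_{n,A}1$, and one more enlargement makes it 1.
\end{proof}

\begin{proof}[Proof that $\Dil_2$ can be forced to be large, for $n\ge3$]
Constants here depend on $n$ and on fixed choices, but not on the integer $N$.

\step{Step 1: A knot group.}
Spin the trefoil $n-3$ times and delete a small ball around a point of the resulting knot. This gives a properly embedded $(n-2)$-disc $Y\subset B^n$ with
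$$\pi_1(B^n\setminus Y)=G=\langle a,b\mid aba=bab\rangle.$$
Here $a$ and $b$ are meridians, and the image of $\pi_1(\partial B^n\setminus Y)$ is generated by a meridian. We claim that
\begin{equation}\label{norm}
\text{if $(ab)^N$ is a product of $c$ conjugates of powers of $a$, then $c\gtrsim N$.}
\end{equation}
This is an estimate of Milnor--Wood type \cite{W}. The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ satisfy the relation and act on $\mathbb{RP}^1=\R/\mathbb Z$. Their unique lifts to $\R$ that have fixed points also satisfy the relation, since conjugation preserves having a fixed point. Every conjugate of a power of $a$ has a fixed point, so it moves each point by less than 1. The matrix of $ab$ is elliptic, so $(ab)^N$ moves each point by $\gtrsim N$. This proves \eqref{norm}.

\step{Step 2: The domain.}
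An embedded disc can be flattened by a diffeomorphism of $\R^n$. So we can realize $B^n$ as a ball $U_0\subset\Sigma\times(0,1)$, with $\Sigma$ a disc in $\R^{n-1}$, in such a way that $Y$ is a component of $U_0\cap\Pi$. Here $\Pi=\{x_1=x_2=0\}$, and $\Pi$ is transverse to $\partial U_0$ along $\partial Y$. For small $w\in\R^2$, let $Y_w$ be the nearby component of $U_0\cap(\Pi+w)$.

Fix a small ball $\Omega\subset U_0\setminus\Pi$, and a generic vertical segment going up from $\Omega$ to its first point on $\partial U_0$. Say it lies over $y_0$, and let $I_y$ be the nearby segment over $y$. Fix an arc $\alpha$ from $\partial\Omega$ to $\partial U_0$, and a loop $\beta$ at a point of $\alpha$ representing the conjugacy class of $ab$. By general position, their projections miss $\pi(\Pi)\cup\{y_0\}$. Choose a smooth $\chi:\Sigma\to[0,1]$ equal to 1 near this set and to 0 near $\pi(\alpha\cup\beta)$.

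Let $\alpha_N$ be an embedded arc close to the path that follows $\alpha$ and makes $N$ turns around $\beta$. Embed $\Sigma\times[0,1]$ by \cref{nk}, using $\chi+\epsilon$ times the Euclidean metric. For small $\epsilon$, the arc $\alpha_N$ has length at most 1. The embedding has Lipschitz constant $\lesssim1$. So \cref{cavity}, applied to $\Omega$ and $\alpha_N$, gives a domain $U$ with $R\lesssim1$.

We keep using the old coordinates on $U$. Near the $I_y$ and $Y_w$, the projection $\pi$ is locally 2-Lipschitz for the new metric. Close up $I_y$ by any path in $\partial U\setminus Y_w$. The cavity and its tube form a ball that misses $Y_w$. Therefore this loop represents $(ab)^{\pm N}$ in $\pi_1(U_0\setminus Y_w)$, up to conjugation and multiplication by a bounded number of conjugates of powers of $a$.

\step{Step 3: The estimate.}
We may take the source of $F$ to be the unit ball $B$. Put $D=\Dil_2(F)$. Then
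$$\mathcal I=\iint_{B\times B}\frac{|\Lambda^{n-1}DF(x)|\,|\Lambda^2DF(x')|}{|x-x'|^{n-1}}\,dx\,dx'\lesssim D^{(n+1)/2}.$$
We will show that $N\lesssim\mathcal I+1$. We can approximate $F$ by smooth maps of pairs whose derivatives converge boundedly almost everywhere, so we may assume that $F$ is smooth.

For almost all $y$ and $w$, the sets $F^{-1}(I_y)$ and $S=F^{-1}(Y_w)$ are properly embedded submanifolds of dimensions 1 and $n-2$. Since $F$ has degree 1 on the boundary, $F^{-1}(I_y)$ contains an arc $\gamma$ whose ends map to the two ends of $I_y$. By the coarea formula, we can choose $y$ and $w$ so that
$$\iint_{\gamma\times S}|x-x'|^{1-n}\lesssim\mathcal I.$$

Choose $p$ uniformly in the concentric ball of radius $1/2$. Push each $x\in\gamma$ along the ray from $p$ through $x$ until it reaches $\partial B$. This sweeps out a singular disc bounded by $\gamma$ and a path in $\partial B$. The disc meets $S$ at $x'$ only if $p=x+t(x-x')/|x-x'|$ for some $0<t<2$. As a function of $(x,x',t)$, this expression has Jacobian $\lesssim|x-x'|^{1-n}$. So for some $p$ the disc meets $S$ in $c\lesssim\mathcal I$ points, all interior.

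Apply $F$ to the disc. Its boundary is then a loop of the kind described in Step 2, and it is a product of $c$ conjugates of powers of $a$. By \eqref{norm}, $N\lesssim c+1\lesssim D^{(n+1)/2}+1$.
\end{proof}

\begin{proof}[Proof that $\Dil_{n-2}$ can be forced to be large, for $n\ge5$]
Put $q=(n+1)^2$ and let $L$ be a large integer. Constants here are independent of $L$.

\step{Step 1: The domain.}
Embed the 2-skeleton of a triangulated $q$-torus in $\R^n$. Let $N_0$ be a smooth regular neighborhood and $\Sigma_0=\partial N_0$. The codimension of the 2-skeleton is at least 3, so $\pi_1(\Sigma_0)=\pi_1(N_0)=\mathbb Z^q$. Let $\Sigma$ be the cover of $\Sigma_0$ corresponding to $(L\mathbb Z)^q$.

The corresponding cover of $N_0$ is immersed in $\R^n$ and has a 2-dimensional spine. By general position, we can make the immersion injective on the spine, and hence near it. The cover compresses into any neighborhood of its spine. So it embeds in $\R^n$, and so does its boundary $\Sigma$.

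Fix a metric on $\Sigma_0$ and a finite cover by the interiors of small convex balls $A_i$. Choose disjoint smooth balls $\Omega_i\subset\Sigma_0\times(\frac12,1)$, each containing a horizontal copy of $A_i$ in its interior. Lift everything to $\Sigma$, which gives $\sim L^q$ balls. Embed $\Sigma\times[0,1]$ in $B^n_1$ by \cref{nk} with $\epsilon=1$, with $\Sigma\times\{1\}$ on the outside.

Each $\Omega_i$ can be joined to $\Sigma\times\{1\}$, avoiding the others, by a path of length $\lesssim1$. Continue the path along $\Sigma\times\{1\}$ to the point farthest from the origin, and then out to $\partial B_2^n$. The total length is $\lesssim L$. Choose evenly spaced outer ends, and make the paths disjoint by general position. \cref{cavity} gives a domain $U$ that contains $\Sigma\times(0,\frac14)$, with
$$R\sim L^{1+q/(n-1)}.$$
Let $F:[0,R]^n\to\overline U$ be a degree 1 map of pairs with $\Dil_{n-2}(F)\le D$, where $D\ge1$. We will show that $D\gtrsim\sqrt L$. Replacing the ball by a cube costs only a constant.

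\step{Step 2: A random graph.}
Divide $[0,R]^n$ into cubes $\sigma$ of side $s\sim L^{(q-2)/(n-1)}$. Fix orientations of their facets $\tau$, and let $Z$ be the $(n-2)$-skeleton. There are $\lesssim L^{2n}$ facets. By the choice of $q$,
$$\vol_{n-2}F(Z)\lesssim DR^ns^{-2}\sim DL^{q-3},\qquad \vol_{n-1}F(\tau)\lesssim D^2L^{q-2}.$$
The same bounds hold for $\pi F(Z)$ and $\pi F(\tau)$, where we project only the parts lying in the collar.

Fix a fine triangulation of $\Sigma_0$ and lift it to $\Sigma$. Move each vertex independently to a uniform random point of a small ball around it, these balls being disjoint. Join adjacent vertices by shortest geodesics. The three edges of each triangle then lie in one $A_i$. Call an edge \textbf{bad} if it meets $\pi F(Z)$, and good otherwise. Call a vertex \textbf{$\tau$-marked} if it lies in $\pi F(\tau)$.

An edge meets a ball of radius $r$ with probability $\lesssim r^{n-2}$. So the expected number of bad edges is $\lesssim DL^{q-3}$. The number of $\tau$-marked vertices is a sum of independent indicators with mean $\lesssim D^2L^{q-2}$. By Chebyshev's inequality, it exceeds a constant times this bound with probability $\lesssim L^{2-q}$. Since $q-2>2n$, we can fix an outcome with
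\begin{equation}\label{few}
\#\{\text{bad edges}\}\lesssim DL^{q-3},\qquad\#\{\tau\text{-marked vertices}\}\lesssim D^2L^{q-2}\quad\text{for all }\tau.
\end{equation}

\step{Step 3: Intersection numbers.}
Place the graph at a generic height in $(0,\frac14)$, so that its vertices miss every $F(\tau)$. For a path $\gamma$ of good edges, let $c_\tau(\gamma)$ be its intersection number with $F(\tau)$. For a vertex $y$, let $d_\sigma(y)$ be the degree of $F|_\sigma$ at $y$. If $\gamma$ goes from $y$ to $y'$, then with incidence signs,
\begin{equation}\label{div}
\sum_{\tau\subset\partial\sigma}\pm c_\tau(\gamma)=d_\sigma(y')-d_\sigma(y),\qquad\sum_\sigma d_\sigma(y)=1.
\end{equation}
Also $c_\tau=0$ when $\tau$ lies in the boundary of $[0,R]^n$, because the graph misses $\partial U$.

Anything lying over $A_i$ can be slid vertically into the cavity $\Omega_i$, which $F$ misses. A good edge avoids $F(Z)$ during this motion, and a vertex that is not $\tau$-marked avoids $F(\tau)$. This proves three facts.
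\begin{enumerate}
\item $c_\tau$ vanishes on the boundary of any triangle with three good edges.
\item $c_\tau$ vanishes on any good edge with no $\tau$-marked endpoint.
\item $d_\sigma(y)=0$ if $y$ is not $\tau$-marked for any facet $\tau$ of $\sigma$.
\end{enumerate}

\step{Step 4: The majority argument.}
Identify an orbit of vertices in $\Sigma$ with $\{1,\dots,L\}^q$. Represent the edges of this grid by translates of fixed edge paths. Fill its squares by translates of fixed simplicial 2-chains, which exist in the universal cover. Each edge of the triangulation is used by $\lesssim1$ edges and squares of the grid.

Let $\gamma_{vw}$ be the grid path from $v$ to $w$ that changes the coordinates in order. Choose $u,v,w$ independently and uniformly. A given grid edge lies on $\gamma_{vw}$ with probability $\lesssim L^{1-q}$. By commuting steps in different directions, we fill $\gamma_{uv}+\gamma_{vw}-\gamma_{uw}$ with a bounded number of rectangles. The $q-2$ constant coordinates of each rectangle are copied from $u$, $v$ or $w$, so they are uniformly distributed. A given square is therefore used with probability $\lesssim L^{2-q}$.

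By \eqref{few}, the three paths or their filling use a bad edge with probability $\lesssim D/L$. For each $\tau$, the path $\gamma_{vw}$ contains a $\tau$-marked vertex with probability $\lesssim D^2/L$. Suppose that $D^2/L$ is smaller than a suitable constant, and put $\theta=1/(10n)$. Fix $u$ for which the first event has probability at most $\theta/2$. By facts 1 and 2, for each $\tau$ the numbers $c_\tau(\gamma_{uv})$ and $c_\tau(\gamma_{uw})$ are defined and equal for a fraction at least $1-\theta$ of the pairs $(v,w)$. So there is an integer $\mu(\tau)$ such that $c_\tau(\gamma_{uv})=\mu(\tau)$ for a fraction at least $1-\theta$ of the $v$. For boundary facets, $\mu(\tau)=0$.

Fix a cube $\sigma$. It has $2n$ facets, and each marks a fraction at most $\theta$ of the grid vertices. So some $v$ is unmarked and gives the majority value for all of them. By \eqref{div} and fact 3,
$$\sum_{\tau\subset\partial\sigma}\pm\mu(\tau)=-d_\sigma(u).$$
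Sum over $\sigma$. The interior facets cancel and the boundary facets contribute nothing, so the left side is $0$. The right side is $-1$. This contradiction shows that $D\gtrsim\sqrt L$.
\end{proof}

\end{document}
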